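\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Desingularization by the Calabi metric]{A short proof of the desingularization theorem for the Calabi metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morteza and Viaclovsky proved that a non-degenerate asymptotically hyperbolic Einstein orbifold with a singularity $\C^n/\mathbb{Z}_n$, $n\geq 3$, can be desingularized by the Calabi metric if one curvature quantity vanishes at the singular point. We give a shorter proof. The approximate metric is an explicit superposition of the two given metrics, and needs no refinement. The direction in which to move the conformal infinity is the boundary coefficient of a single singular solution of the linearized equation. The weighted estimates come from the maximum principle.
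\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\geq3$, put $m=2n$, and let the group $\Gamma_n\subset{\rm SU}(n)$ of $n$th roots of unity act on $\C^n$ by scalar multiplication. Blowing up the vertex of $\C^n/\Gamma_n$ gives the total space $X$ of $\mathcal{O}(-n)\to\mathbb{P}^{n-1}$. On $X$, Calabi \cite{Cal} found a ${\rm U}(n)$-invariant Ricci-flat K\"ahler metric $g_{cal}$ asymptotic to the Euclidean metric $e$. We write $y$ for the real linear coordinates on $X\setminus\mathbb{P}^{n-1}$, and $r=|y|$.

Let $(M_0,g_0)$ be a Riemannian orbifold with a singular point $p_0$ modelled on $\C^n/\Gamma_n$, and let $z$ be normal coordinates at $p_0$ in which $\Gamma_n$ acts as above. For small $t>0$, the desingularization $M^t$ is obtained by replacing a ball around $p_0$ with the corresponding region of $X$, under the identification $z=\sqrt t\,y$. We take $p_0$ to be the only singular point; further isolated ones would simply be carried along.

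The generator of $\Gamma_n$ acts on the tangent space at $p_0$ as $\cos\frac{2\pi}{n}+\sin\frac{2\pi}{n}J$. Since $n\geq3$, this determines the complex structure $J$, and every orbifold metric $g$ is Hermitian at $p_0$. Let $\omega$ be its K\"ahler form there, and $R$ its scalar curvature. In an orthonormal frame, with $R_{ijij}$ a sectional curvature, set
\begin{align}
\cR=\sum_{i,j,k,l} R_{ijkl}(p_0)\,\omega_{ij}\omega_{kl},\qquad \mu(g)=n\cR+2(n-2)R(p_0).
\end{align}

\subsection{The existence theorem}
Put $\Lambda=-(m-1)$. A metric $g$ on the interior of a compact orbifold with boundary is \emph{asymptotically hyperbolic Einstein} (AHE) if $Ric(g)=\Lambda g$ and, for a boundary defining function $x$, the metric $x^2g$ has a $C^2$ extension inducing a smooth metric $g_\infty$ on the boundary. The class $[g_\infty]$ is its conformal infinity. It is \emph{non-degenerate} if there is no nonzero trace-free, divergence-free $L^2$ solution of the linearized Einstein equation.

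We prove the main existence theorem of Morteza and Viaclovsky \cite[Theorem~1.2]{MV}.

\begin{theorem}\label{main}
Let $(M_0,g_0)$ be a non-degenerate AHE orbifold with conformal infinity $[g_\infty]$ and a singular point of type $\Gamma_n$, $n\geq 3$. Suppose that $\mu(g_0)=0$. Then for every sufficiently small $t>0$ there is an AHE metric $\hat g_t$ on $M^t$ whose conformal infinity has a representative satisfying
\begin{align}\label{rate}
\Vert\hat g_{\infty,t}-g_\infty\Vert_{C^2(\p M_0)}<Ct.
\end{align}
Moreover, in $C^2$ on compact subsets, $\hat g_t=g_0+O(t)$ on $M_0\setminus\{p_0\}$ and $t^{-1}\hat g_t=g_{cal}+O(t)$ on $X$.
\end{theorem}

The four-dimensional prototype is due to Biquard \cite{Biq13}. Obstructions for more general bubbles were found by Ozuch \cite{Ozu} in dimension four and by Yao \cite{Yao} in all dimensions. The paper \cite{MV} also contains two non-existence theorems for $\mu(g_0)\neq0$; these are separate statements and are not treated here.

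We keep the general plan of \cite{Biq13,MV}: solve the Einstein equation modulo an obstruction, and then cancel the obstruction by moving the conformal infinity. There are three simplifications.

First, \cite{MV} refines the approximate metric by solving linearized equations on $X$ with prescribed quadratic growth. We just add the deviations of the two metrics from $e$. The error then decays like $r^{-m}$, and one integration by parts gives the obstruction with remainder $O(t^2)$, compared with $O(t^{3/2-\delta})$ in \cite{MV}. This yields the rate \eqref{rate} directly.

Second, \cite[Sections 6--8]{MV} determines which germs of order at most two at $p_0$ can be produced from infinity; see also \cite{Biq18}. We only need to change the number $\mu$. We solve one linear equation whose source is the differential of $\mu$. Diffeomorphism invariance makes the solution divergence-free, and its boundary coefficient $\sigma$ is a direction in which $\mu$ has derivative $\frac{m-1}{2}\Vert\sigma\Vert_{L^2}^2$. The idea of combining singular solutions, duality and unique continuation comes from \cite{Biq13,MV}.

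Third, since $m\geq6$, the barrier method of Graham and Lee \cite{GL} gives all the weighted estimates we need, so we do not use the edge calculus.

Apart from local elliptic theory and standard formulas, we quote the $L^2$ Hodge theorem for conical ends \cite{HHM}, regularity of Einstein metrics \cite{CDLS,DK}, and Biquard's unique continuation theorem \cite{Biq08}. Each of these, or a close analogue, is also quoted in \cite{MV}.

Section~\ref{ops} collects consequences of the maximum principle, and Section~\ref{calabi} contains two facts about the Calabi metric. The gluing is carried out in Section~\ref{gluing}. The tensor $\sigma$ is constructed in Section~\ref{singular}, and Theorem~\ref{main} is proved in Section~\ref{end}.

\section{Operators and the maximum principle}\label{ops}

Let $\delta$ be the negative divergence, $\delta^*$ the symmetrized covariant derivative, and
\[
B=\delta+\tfrac12d\tr,\qquad (Ph)_{ij}=\tfrac12(\nabla^*\nabla h)_{ij}-R_{ikjl}h^{kl},\qquad E(g)=Ric(g)-\Lambda g.
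\]
We use the standard identities \cite{Bes}
\begin{gather}
B_gE(g)=0,\qquad 2B\delta^*=\nabla^*\nabla-Ric,\label{bianchi}\\
d_gE(h)=Ph-\delta^*Bh+\tfrac12\big(E(g)\circ h+h\circ E(g)\big).\label{lin}
\end{gather}
If $E(g)=0$, then $P$ respects the splitting into trace and trace-free parts, and
\begin{align}\label{comm}
2\tr P=(\nabla^*\nabla-2\Lambda)\tr,\qquad 2\delta P=(\nabla^*\nabla-\Lambda)\delta.
\end{align}
These formulas hold for any constant $\Lambda$. The gauged Einstein operator is
\[
\Phi_g(h)=E(g+h)+\delta^*_{g+h}B_gh.
\]
Its linearization at $0$ is \eqref{lin} without the term $\delta^*Bh$. It is elliptic for small $h$, so its small $C^{2,\alpha}$ zeros are smooth. The next argument is taken from \cite{FLW}, and works for any $\Lambda<0$.

\begin{lem}\label{gauge}
If $\Phi_g(h)=0$ and $\beta=B_gh$ tends to zero at infinity, then $E(g+h)=0$.
\end{lem}
\begin{proof}
Compute in the metric $g+h$. By \eqref{bianchi}, $\nabla^*\nabla\beta=Ric(\beta)=\Lambda\beta-(\delta^*\beta)(\beta)$, so
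\[
\tfrac12\nabla^*\nabla|\beta|^2\leq\Lambda|\beta|^2-\tfrac12\inn{\beta,d|\beta|^2}.
\]
This is impossible at a positive maximum of $|\beta|^2$. Hence $\beta=0$.
\end{proof}

Below, $D=\nabla^*\nabla+A$ is an operator on symmetric $2$-tensors, where $A$ is a symmetric endomorphism, and $a$ is a function with $A\geq-a$.

\begin{lem}\label{compare}
Suppose that $\phi>0$ and $(\nabla^*\nabla-a)\phi>|Dh|$ on a closed domain. If $|h|\leq\phi$ on its boundary and outside a compact set, then $|h|\leq\phi$ throughout.
\end{lem}
\begin{proof}
Otherwise $|h|/\phi$ has an interior maximum $\kappa>1$. At that point $\kappa\phi-|h|$ attains its minimum value $0$, and Kato's inequality gives the contradiction
\[
\kappa(\nabla^*\nabla-a)\phi\leq(\nabla^*\nabla-a)|h|\leq|Dh|.\qedhere
\]
\end{proof}

Since $m$ is even, the boundary regularity theorem of \cite{CDLS} provides a collar in which
\begin{align}\label{collar}
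g_0=x^{-2}(dx^2+\gamma_x),\qquad\gamma_0=g_\infty,
\end{align}
with $\gamma_x$ smooth up to $x=0$. We use this collar from now on, and extend $x$ to a smooth positive function equal to $1$ near $p_0$. Fix $\alpha\in(0,1)$. Near infinity, H\"older norms refer to $g_0$.

The curvature of $g_0$ tends to $-1$, so for $D=2P$ we may take $a=2+O(x)$. Also $\nabla^*\nabla x^b=(b(m-1-b)+O(x))x^b$. For $\frac12\leq b\leq m-\frac32$ we have $b(m-1-b)\geq\frac94$. Hence there is $x_0>0$ such that
\begin{align}\label{barrier}
(\nabla^*\nabla-a)x^b\geq\tfrac18x^b\quad\text{for }x\leq x_0,\quad\tfrac12\leq b\leq m-\tfrac32,
\end{align}
both for $g_0$ and for every metric $g$ close enough to it in $C^{2,\alpha}$.

\begin{lem}\label{fredholm}
Let $D$, on $M_0$ or $M^t$, agree near infinity with $2P_g$ for such a $g$.
\begin{enumerate}
\item If $|h|=o(x^{1/2})$ and $|Dh|=O(x^b)$, with $b$ as in \eqref{barrier}, then $|h|=O(x^b)$.
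\item $D:x^3C^{2,\alpha}\to x^3C^{0,\alpha}$ is Fredholm of index zero.
\item If $g_0$ is non-degenerate, then $P_{g_0}$ is an isomorphism between these spaces.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Lemma~\ref{compare} near infinity with $\phi=Cx^b+\eta x^{1/2}$, and let $\eta\to0$.

(2) Choose a compactly supported function $\psi\geq0$ so large that \eqref{barrier} holds everywhere for $D+\psi$. Comparison with $\eta x^{1/2}$ shows that $D+\psi$ is injective, both on $x^3C^{2,\alpha}$ and for the Dirichlet problem on $\{x\geq1/j\}$. These Dirichlet problems $(D+\psi)h_j=F$ are therefore solvable, and $|h_j|\leq8x^3\sup|x^{-3}F|$ by Lemma~\ref{compare}. Schauder estimates give a limit in $x^3C^{2,\alpha}$. So $D+\psi$ is invertible, and multiplication by $\psi$ is compact.

(3) If $Ph=0$, then $|h|=O(x^{m-3/2})$ by (1), so $h\in L^2$. By \eqref{comm} and the maximum principle, $\tr h=0$ and $\delta h=0$. Thus $h=0$.
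\end{proof}

\section{The linearized operator on the Calabi metric}\label{calabi}

\subsection{The kernel}
Split the Euclidean metric as $e=e_H+e_V$, where $e_V=dr^2+(Jdr)^2$. Calabi's metrics are
\[
g^{\tau}=f\,e_H+f^{1-n}e_V,\qquad f=(1+\tau r^{-m})^{1/n},\quad\tau>0,
\]
and $g_{cal}=g^1=e+O(r^{-m})$. They are K\"ahler with the Euclidean volume form, and the standard holomorphic volume form extends to a parallel form on $X$. Set
\begin{align}\label{odef}
o=-n\,\p_\tau g^\tau|_{\tau=1}=\frac{(n-1)f^{1-n}e_V-f\,e_H}{1+r^m}=r^{-m}(ne_V-e)+O(r^{-2m}).
\end{align}
This tensor is smooth on $X$, because $f\,e_H$ and $f^{1-n}e_V$ are the horizontal and vertical parts of $g_{cal}$, and $r^m$ is the squared fiber norm on $\mathcal{O}(-n)$. It is trace-free. Its $(1,1)$-form is a derivative of K\"ahler forms, so it is closed and primitive, and hence coclosed.

On a Ricci-flat manifold, $2P$ is the Lichnerowicz Laplacian. This operator commutes with parallel bundle maps and equals the Hodge Laplacian on forms \cite{Bes,SW}. Therefore
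\begin{align}\label{oprop}
\tr o=0,\qquad\delta o=0,\qquad Po=0.
\end{align}
The following is shown in \cite[Section 2]{MV}; we give a proof along similar lines.

\begin{lem}\label{kernel}
If $Ph=0$ on $(X,g_{cal})$ and $|h|=O(r^{-1})$, then $h$ is a multiple of $o$.
\end{lem}
\begin{proof}
For $D=2P$ we may take $a=O(r^{-m-2})$, so
\[
(\nabla^*\nabla-a)r^{-b}=\big(b(m-2-b)+O(r^{-m})\big)r^{-b-2}.
\]
Comparing with $Cr^{5/2-m}+\eta r^{-1/2}$ and letting $\eta\to0$ gives $|h|=O(r^{5/2-m})$. Thus $h\in L^2$.

On an $m$-manifold quasi-isometric at infinity to a cone, the space of $L^2$ harmonic $k$-forms is isomorphic to $H^k_c$ if $k<m/2$, and to the image of $H^k_c\to H^k$ if $k=m/2$ \cite[Theorem 1A]{HHM}. As $X$ is a complex line bundle over $\mathbb{P}^{n-1}$, this space has real dimension at most one for $k=2$ and for $k=n$.

The $J$-invariant part of $h$ corresponds to an $L^2$ harmonic $2$-form, so it is a multiple of $o$. The anti-invariant part is determined by a section of $T^{1,0}\otimes\Lambda^{0,1}$, which the holomorphic volume form turns into an $L^2$ harmonic $(n-1,1)$-form. If this were nonzero, its real and imaginary parts would be linearly independent, since $n-1\neq1$. So it vanishes.
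\end{proof}

\subsection{The obstruction}
Fix a smooth function $0\leq\chi\leq1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Without an argument, $\chi$ means $\chi(r)$.

\begin{lem}\label{flux}
Let $g$ be an orbifold metric with $E(g)=0$, and let $H_{kl}=-\frac13R_{ikjl}(p_0)y^iy^j$ be its quadratic Taylor term in normal coordinates, written in the variable $y$. Then, with respect to $g_{cal}$,
\[
\int_{r\leq\varrho}\inn{d_{g_{cal}}Ric(\chi H),o}\,dV=\frac{|S^{m-1}|}{8n^2}\,\mu(g)+O(\varrho^{-m}).
\]
\end{lem}
\begin{proof}
By \eqref{lin} with $\Lambda=0$, and \eqref{oprop}, the integral equals
\[
\int_{r=\varrho}\Big(\tfrac12\inn{H,\nabla_\nu o}-\tfrac12\inn{\nabla_\nu H,o}-o(\nu,BH)\Big)dS,
\]
where $\nu$ is the outer normal. By \eqref{odef} and homogeneity, this is, up to $O(\varrho^{-m})$, the Euclidean integral over $S^{m-1}/\Gamma_n$ of
\begin{align}\label{integrand}
-(n+1)\inn{H,ne_V-e}-(n-1)(B_eH)(\nu).
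\end{align}
Put $K=Rm(\nu,J\nu,\nu,J\nu)$. On the unit sphere,
\[
H(\nu,\nu)=0,\quad H(J\nu,J\nu)=-\tfrac13K,\quad\tr H=-\tfrac13\Lambda,\quad(B_eH)(\nu)=-\tfrac23\Lambda.
\]
So \eqref{integrand} equals $\frac13\big(n(n+1)K+(n-3)\Lambda\big)$. The mean of $\nu^i\nu^j\nu^k\nu^l$ is $(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(m(m+2))$. The three resulting contractions of $K$ are $\cR$, $R$ and, by the first Bianchi identity, $\frac12\cR$. Since $R=2n\Lambda$, the mean of \eqref{integrand} is
\[
\frac{R}{12}+\frac{\cR}{8}+\frac{(n-3)R}{6n}=\frac{\mu(g)}{8n}.\qedhere
\]
\end{proof}

\section{The Einstein equation modulo the obstruction}\label{gluing}

From now on $g_0$ is non-degenerate. In this section, $g_u$, for $|u|$ small, is any family of AHE orbifold metrics through $g_0$ which is jointly smooth in $u$ and the point, and continuous in $u$ with values in $C^{2,\alpha}$. Constants are independent of $t$ and $u$, and $\eps=\sqrt t$.

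We may assume that $z$ is a normal coordinate system for every $g_u$ on a fixed small ball $|z|\leq3r_0$, on which $x=1$. Indeed, the maps $z\mapsto\exp^{g_u}_{p_0}(g_u(p_0)^{-1/2}z)$ are $\Gamma_n$-equivariant, smooth in $u$, and equal to the identity for $u=0$. We cut them off to diffeomorphisms of $M_0$ and pull back $g_u$. This changes neither $\mu(g_u)$ nor the conformal infinity.

\subsection{The approximate metric}
We work at the scale of the Calabi metric. In the coordinates $y=z/\eps$, put
\[
q_{cal}=g_{cal}-e,\qquad q=t^{-1}g_u-e=\eps^2H+\eps^3H'+O(\eps^4r^4),
\]
where $H$ and $H'$ are the quadratic and cubic Taylor terms of $g_u$. Define a metric on $M^t$ by
\begin{align}\label{Gdef}
G=\begin{cases}
g_{cal}+\chi(r)\,q&\text{on }U=\{r\leq r_0/\eps\},\\
t^{-1}g_u+\big(1-\chi(|z|/r_0)\big)q_{cal}&\text{for }r_0\leq|z|\leq2r_0,\\
t^{-1}g_u&\text{elsewhere.}
\end{cases}
\end{align}
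Thus $G=e+q_{cal}+q$ on the whole neck $2\leq r\leq r_0/\eps$. At this scale the Einstein constant is $t\Lambda$, and the error is $\cE=Ric(G)-t\Lambda G$.

Let $\rho=\max(1,r)$ on $U$ and $\rho=r_0/\eps$ elsewhere. For $k=0,2$, we give $x^3C^{k,\alpha}(M^t)$ the norm
\[
\Vert h\Vert_k=\sup\,\rho^{3-k}x^{-3}\Big(\sum_{i\leq k}\rho^i|\nabla^ih|+\rho^{k+\alpha}[\nabla^kh]_\alpha\Big).
\]
It is computed with $G$, and the H\"older seminorm is taken on balls of radius a small fixed multiple of $\rho$. Rescaled to unit size, these balls have uniformly bounded geometry, so Schauder estimates hold uniformly. Different values of $u$ give uniformly equivalent norms.

\begin{lem}\label{error}
We have $\Vert\cE\Vert_0\leq Ct$, and on $U$,
\begin{align}\label{Eexp}
\cE=\eps^2\big(d_{g_{cal}}Ric(\chi H)-\Lambda g_{cal}\big)+\eps^3d_{g_{cal}}Ric(\chi H')+O(\eps^4\rho^{2-m}).
\end{align}
\end{lem}
\begin{proof}
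At a fixed point of $X$, the first line of \eqref{Gdef} is smooth in $\eps$ down to $\eps=0$, since $q_{ij}=(g_u)_{ij}(\eps y)-\delta_{ij}$. We claim that, for $\eps r\leq r_0$,
\begin{align}\label{Eder}
|\nabla^i\p_\eps^j\cE|\leq C_{ij}\,\rho^{j-i-2-m}.
\end{align}
For bounded $r$ this is clear. On an annulus $r\sim\varrho$ in $\{r\geq2\}$, put $y=\varrho y'$. In the coordinates $y'$, the metric $\varrho^{-2}G$ has components
\[
(g_u)_{ij}(\eps\varrho y')+(q_{cal})_{ij}(\varrho y').
\]
The components of $\cE$ are smooth functions of $\eps\varrho$, of $y'$, and of the $2$-jet of the second summand. They vanish when this jet is replaced by zero, because $g_u$ is Einstein. The second summand is $O(\varrho^{-m})$ with all derivatives, hence so are the components of $\cE$ and their derivatives in $\eps\varrho$ and $y'$. Scaling back gives \eqref{Eder}.

Now \eqref{Eexp} is Taylor's formula in $\eps$, with remainder bounded by the case $j=4$ of \eqref{Eder}. The case $j=2$ gives $|\nabla^i\cE|\leq C_it\rho^{-m-i}$ on $U$. The same bound holds for $r_0\leq|z|\leq2r_0$, where $tG-g_u=O(\eps^m)$ in every $C^k(g_u)$. Elsewhere $\cE=0$.
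\end{proof}

\subsection{Reduction to one equation}
With $t\Lambda$ in place of $\Lambda$, write
\[
\Phi_G(h)=\cE+Lh+Q(h),\qquad Lh=P_Gh+\tfrac12(\cE\circ h+h\circ\cE).
\]
The remainder $Q$ consists of terms $h*\nabla^2h$, $\nabla h*\nabla h$ and $Rm*h*h$, with coefficients depending smoothly on $h$. Since $Rm=O(\rho^{-2})$ and the weight $\rho^{-1}x^3$ is bounded, small $h,h'$ satisfy
\begin{align}\label{quad}
\Vert Q(h)-Q(h')\Vert_0\leq C(\Vert h\Vert_2+\Vert h'\Vert_2)\Vert h-h'\Vert_2.
\end{align}
Let $\zeta=(1-\chi)o$, which has compact support in $X$. The integrals in the rest of this section refer to $g_{cal}$. Note that $\int\inn{\zeta,o}>0$.

\begin{lem}\label{inverse}
For small $t$ and $u$, the map
\[
\Big\{h\in x^3C^{2,\alpha}:\int\inn{h,\zeta}=0\Big\}\oplus\R\to x^3C^{0,\alpha},\qquad(h,\lambda)\mapsto Lh-\lambda\zeta,
\]
is invertible, and $\Vert h\Vert_2+|\lambda|\leq C\Vert Lh-\lambda\zeta\Vert_0$.
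\end{lem}
\begin{proof}
The map has index zero by Lemma~\ref{fredholm}, so it suffices to prove the estimate. If it fails, there are $(t_j,u_j)\to0$ and $(h_j,\lambda_j)$ with $\Vert h_j\Vert_2+|\lambda_j|=1$ and $\Vert Lh_j-\lambda_j\zeta\Vert_0\to0$. We pass to subsequences and take limits in $C^2_{loc}$.

On $X$, the pairs $(h_j,\lambda_j)$ converge to a solution of $Ph=\lambda\zeta$ with $|h|+r|\nabla h|=O(r^{-1})$. Integration against $o$ gives $\lambda=0$. Then Lemma~\ref{kernel} and $\int\inn{h,\zeta}=0$ give $h=0$.

On $M_0\setminus\{p_0\}$, the tensors $\eps_jh_j$ converge to a solution of $P_{g_0}h=0$ which lies in $x^3C^{2,\alpha}$ near infinity and is $O(|z|^{-1})$ at $p_0$. The singularity is removable because $1<m-2$. So this limit vanishes by Lemma~\ref{fredholm}(3).

Fix a large number $r_1$, and let $Z=\{r\leq r_1\}\cup\big(\{x\geq x_0\}\setminus\{|z|<1/r_1\}\big)$. We have shown that
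\[
\eta_j=\Vert Lh_j\Vert_0+\sup_Z\rho x^{-3}|h_j|\longrightarrow0.
\]
The complement of $Z$ consists of a neck and the end $\{x<x_0\}$. On the neck, $G-e=O(r_1^{-2})$ in the scale-invariant $C^2$ norm, and $tr^2\leq r_1^{-2}$. So for $D=2L$ we have
\[
(\nabla^*\nabla-a)r^{-1}=\big(m-3+O(r_1^{-2})\big)r^{-3}\geq r^{-3},
\]
and Lemma~\ref{compare} gives $|h_j|\leq C\eta_jr^{-1}$. On the end, $L=tP_{g_u}$ and $\rho=r_0/\eps$. By \eqref{barrier}, we may compare $h_j$ with $C\eta_j\rho^{-1}x^3+\eta x^{1/2}$ and let $\eta\to0$. Hence $\rho x^{-3}|h_j|\leq C\eta_j$ everywhere. Schauder estimates give $\Vert h_j\Vert_2\to0$, which is a contradiction.
\end{proof}

\begin{prop}\label{reduction}
For small $t$ and $u$, there is a solution of
\begin{align}\label{modobs}
\Phi_G(h)=\lambda(t,u)\zeta,\qquad\Vert h\Vert_2\leq Ct,
\end{align}
with $\lambda$ continuous in $u$. For a constant $c_0>0$, it satisfies
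\begin{align}\label{lambda}
\lambda(t,u)=c_0\,t\,\mu(g_u)+O(t^2).
\end{align}
\end{prop}
\begin{proof}
By Lemmas~\ref{error} and~\ref{inverse} and \eqref{quad}, the equation $Lh-\lambda\zeta=-\cE-Q(h)$ is the fixed point equation of a uniform contraction on a ball of radius $Ct$. The contraction depends continuously on $u$, and so does its fixed point.

Now integrate $\lambda\zeta=\cE+Lh+Q(h)$ against $o=O(\rho^{-m})$ over $U$. On $U$ we have $G-g_{cal}=O(t\rho^2)$ in the scale-invariant $C^2$ norm, so
\[
|Lh-P_{g_{cal}}h|+|Q(h)|\leq Ct^2\rho^{-1}.
\]
These terms contribute $O(t^2)$. Since $P_{g_{cal}}o=0$, the term $P_{g_{cal}}h$ contributes a boundary integral of size $O(t\eps^3)$.

It remains to insert \eqref{Eexp}. The remainder contributes $O(t^2)$. The $\eps^3$ term contributes nothing, because the isometry $y\mapsto-y$ of $X$ preserves $o$ and $U$ and changes the sign of $H'$. The term $\Lambda g_{cal}$ contributes nothing because $\tr o=0$. Lemma~\ref{flux}, with $\varrho=r_0/\eps$, then gives
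\[
\lambda\int\inn{\zeta,o}=\frac{|S^{m-1}|}{8n^2}\,t\,\mu(g_u)+O(t^2).\qedhere
\]
\end{proof}

\section{From the singular point to the boundary}\label{singular}

In this section all operators are those of $g_0$.

\subsection{Expansion at infinity}
In the collar \eqref{collar}, we take components in the frame $x\p_x,x\p_i$, where the $\p_i$ are coordinate vector fields on $\p M_0$. Let $\cA^b$ denote the tensors whose components remain $O(x^b)$ after applying any number of the derivatives $x\p_x$ and $\p_i$.

In this frame, $2P$ is a polynomial in $x\p_x$ and $x\p_i$ with coefficients smooth up to $x=0$. Dropping the $x\p_i$ and setting $x=0$ in the coefficients leaves
\[
I=-(x\p_x)^2+(m-1)x\p_x+N.
\]
The endomorphism $N$ equals $0$ on tangential trace-free tensors, $m$ on mixed tensors, and $2(m-1)$ on the span of $dx^2$ and $g_\infty$. This is a direct computation in the hyperbolic half-space; see \cite[Section 2]{GL}.

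\begin{lem}\label{expansion}
If $Ps=0$ near infinity and $|s|=O(x^3)$, then $s-x^{m-3}\sigma\in\cA^{m-1/2}$ for a smooth trace-free symmetric $2$-tensor $\sigma$ on $(\p M_0,g_\infty)$.
\end{lem}
\begin{proof}
Put $b=m-\frac32$. We show by induction on $j\geq0$ that $s'=\Lie_{Y_1}\cdots\Lie_{Y_j}s$ is $O(x^b)$, with all covariant derivatives, for any vector fields $Y_i$ on $\p M_0$. For $j=0$ this follows from Lemma~\ref{fredholm}(1) and Schauder estimates. For $j>0$, the inductive hypothesis gives $s'=O(x^{b-1})$. It also gives $Ps'=O(x^b)$ with all covariant derivatives, because iterated commutators of $P$ with the $\Lie_{Y_i}$ are again polynomials in $x\p_x,x\p_i$ with smooth coefficients. Lemma~\ref{fredholm}(1) and Schauder estimates complete the step.

Thus $s\in\cA^b$, and $Is=(I-2P)s\in\cA^{m-1/2}$. On each eigenbundle of $N$ this is an Euler equation in $x$. Its exponents are $0$ and $m-1$ when $N=0$, and lie outside $(-1,m)$ otherwise. Variation of constants gives a particular solution in $\cA^{m-1/2}$. The exponents $\leq0$ are excluded by the decay of $s$, and those $\geq m$ contribute to $\cA^{m-1/2}$. The exponent $m-1$ gives the term $x^{m-3}\sigma$.
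\end{proof}

We also need the following unique continuation theorem.

\begin{theorem}[{Biquard \cite[Th\'eor\`eme 2]{Biq08}}]\label{uc}
Let $g_0$ be an AHE metric in the form \eqref{collar}. If $d_{g_0}E(h)=0$ near the boundary, $h(\p_x,\cdot)=0$, and $|h|=o(x^{m-1})$, then $h=0$ near the boundary.
\end{theorem}

\subsection{The singular solution}
Let $\ell=d_{g_0}\mu$. This is a distribution supported at $p_0$, with values in symmetric $2$-tensors. Orbifold diffeomorphisms near the identity fix $p_0$ and $J$, so they preserve $\mu$. Hence $\ell(\delta^*\beta)=0$ for all $1$-forms $\beta$; that is, $\delta\ell=0$.

Apply a local parametrix of $P$ to $\ell$ in the orbifold chart, cut off, and average over $\Gamma_n$. This solves $Ps=\ell$ up to a smooth compactly supported error, which we remove by Lemma~\ref{fredholm}(3). We obtain a distribution $s$, smooth away from $p_0$ and in $x^3C^{2,\alpha}$ near infinity, such that
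\begin{align}\label{sdef}
Ps=\ell,\qquad\delta s=0.
\end{align}
For the second equation, \eqref{comm} gives $(\nabla^*\nabla-\Lambda)\delta s=2\delta\ell=0$. So $\delta s$ is smooth, and it vanishes by the maximum principle. Let $\sigma$ be the boundary coefficient of $s$ given by Lemma~\ref{expansion}.

\begin{prop}\label{nonzero}
The tensor $\sigma$ is not identically zero.
\end{prop}
\begin{proof}
Put $\hat s=s-\frac1{m-2}(\tr s)g_0$. Away from $p_0$ we have $P\hat s=0$ and $B\hat s=\delta s=0$, so $d_{g_0}E(\hat s)=0$. We estimate the linearized curvature $d_{g_0}Rm(\hat s)$ near $p_0$ in two ways.

\emph{A lower bound.} At the Euclidean metric,
\begin{align}\label{linRm}
d_eRm(h)_{ijkl}=\tfrac12(\p_j\p_kh_{il}+\p_i\p_lh_{jk}-\p_i\p_kh_{jl}-\p_j\p_lh_{ik}).
\end{align}
So the second-order part of $\ell(h)$ is the value at $z=0$ of
\[
-2n\,\omega_{ij}\omega_{kl}\p_i\p_kh_{jl}+2(n-2)(\p_i\p_jh_{ij}-\p_i\p_ih_{jj}).
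\]
The parametrix has principal symbol $2|\xi|^{-2}$, so the leading singularity of $s$ is the Euclidean one. With $\varphi=|z|^{2-m}$ and a constant $c\neq0$,
\begin{align}\label{leading}
s=c\big(n\,\nabla_e^2\varphi(J\cdot,J\cdot)-(n-2)\nabla_e^2\varphi\big)+O(|z|^{1-m}),
\end{align}
and this expansion may be differentiated. Its leading term is trace-free, so it also holds for $\hat s$.

The Hessian $\nabla_e^2\varphi$ is a Lie derivative of $e$, and is annihilated by \eqref{linRm}. For $h=\nabla^2_e\varphi(J\cdot,J\cdot)$ and $J\p_1=\p_2$, we get
\[
d_eRm(h)_{1212}=-\tfrac12(\p_1^2+\p_2^2)^2\varphi,
\]
which equals $-16n(n-1)|z|^{-m-2}$ on $\{z^1=z^2=0\}$. Since $h$ is ${\rm U}(n)$-invariant, $|d_eRm(h)|$ is radial. Therefore, near $p_0$,
\begin{align}\label{lower}
|d_{g_0}Rm(\hat s)|\geq c'|z|^{-m-2},\qquad c'>0.
\end{align}

\emph{An upper bound if $\sigma=0$.} In this case $\hat s\in\cA^{m-1/2}$. For a vector field $V=v\,x\p_x+Y^i\p_i$, the condition $(\hat s-\Lie_Vg_0)(\p_x,\cdot)=0$ reads
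\[
2x\p_xv=\hat s(x\p_x,x\p_x),\qquad(\gamma_x)_{ij}\p_xY^j=\hat s(x\p_x,x\p_i)-x\p_iv.
\]
Integration from $x=0$ gives a solution $V\in\cA^{m-1/2}$. By Theorem~\ref{uc}, $\hat s=\Lie_Vg_0$ near infinity. There $T=\nabla V$ satisfies the standard identities
\begin{gather}
\nabla V=T,\qquad\nabla T=Rm*V+g_0^{-1}*\nabla\hat s,\label{transport}\\
d_{g_0}Rm(\hat s)=\nabla Rm*V+Rm*T,\label{natural}
\end{gather}
where $*$ denotes universal contractions. The right side of \eqref{natural} is $\Lie_VRm$.

We now continue $(V,T)$ as one continues Killing fields \cite{Nom}. Take a minimizing geodesic ray from $p_0$ to infinity. Along the open ray, \eqref{transport} is a linear ODE for $(V,T)$, so its solution extends from the far part to the whole open ray. The Einstein metric $g_0$ is real analytic in harmonic coordinates \cite{DK}, and so is the solution $\hat s$ of $P\hat s=0$. Thus both sides of \eqref{natural} are analytic along the ray, and \eqref{natural} holds on all of it.

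Near $p_0$, the ODE has bounded coefficients, and its inhomogeneous term is $O(|z|^{-m-1})$ by \eqref{leading}. Gronwall's inequality gives $(V,T)=O(|z|^{-m})$. By \eqref{natural}, $d_{g_0}Rm(\hat s)=O(|z|^{-m})$ along the ray, contradicting \eqref{lower}.
\end{proof}

\section{Completion of the proof}\label{end}

We first move the conformal infinity of the orbifold in the direction $\sigma$, by the method of \cite{GL,Lee}.

\begin{prop}\label{family}
There is a family $g_u$ as in Section~\ref{gluing}, with conformal infinity $[g_\infty+u\sigma]$, such that
\begin{align}\label{dmu}
\frac{d}{du}\Big|_{u=0}\mu(g_u)=\frac{m-1}2\int_{\p M_0}|\sigma|^2\,dV_{g_\infty}>0.
\end{align}
\end{prop}
\begin{proof}
Let $S$ denote the Schouten tensor of a boundary metric. We recall the beginning of the Fefferman--Graham expansion \cite{FG}. A metric $g=x^{-2}(dx^2+\gamma_x)$, with $\gamma_x$ smooth, has $|E(g)|=O(x^3)$ exactly when $\gamma_x=\gamma_0-x^2S(\gamma_0)+O(x^3)$. In that case $x^{-1}E(g)$ is smooth up to the boundary. So if $\psi(x)$ is a cutoff supported in the collar and equal to $1$ near $x=0$, the metrics
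\[
\tilde g_u=g_0+\psi(x)\big(x^{-2}u\sigma-S(g_\infty+u\sigma)+S(g_\infty)\big)
\]
have $E(\tilde g_u)\in x^3C^{0,\alpha}$, depending smoothly on $u$.

The map $(u,h)\mapsto\Phi_{\tilde g_u}(h)$ is then smooth from a neighborhood of $0$ in $\R\times x^3C^{2,\alpha}$ to $x^3C^{0,\alpha}$. It vanishes at $0$, where its derivative in $h$ is the isomorphism $P_{g_0}$. The implicit function theorem gives a smooth curve of zeros $h_u$ with $h_0=0$. By Lemma~\ref{gauge}, $g_u=\tilde g_u+h_u$ is Einstein, and by elliptic regularity it is jointly smooth in $u$ and the point.

For any $h\in x^3C^{2,\alpha}$, the coordinate derivatives of $x^2h$ of order $j\leq2$ are $O(x^{3-j})$. So $x^2h$ extends to a $C^2$ tensor vanishing on the boundary. Hence $g_u$ is AHE with the stated conformal infinity.

Let $k=\p_ug_u|_{u=0}$. Then $Pk=\delta^*Bk$ by \eqref{lin}, and $k=x^{-2}\sigma+O(x^2)$ together with one covariant derivative. Apply Green's formula on $\{x\geq\eta\}$, whose outer normal is $\nu=-x\p_x$. By \eqref{sdef},
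\[
\ell(k)=\int_{x=\eta}\Big(\tfrac12\inn{s,\nabla_\nu k}-\tfrac12\inn{\nabla_\nu s,k}+s(\nu,Bk)\Big)dS.
\]
Here $dS=x^{1-m}(1+O(x))dV_{g_\infty}$, $\nabla_\nu k=O(x)$, and $Bk=O(1)$. By Lemma~\ref{expansion},
\[
|s|=O(x^{m-1}),\qquad s(\nu,\cdot)=O(x^{m-1/2}),\qquad\nabla_\nu s=-(m-1)x^{m-3}\sigma+O(x^{m-1/2}).
\]
As $\eta\to0$, only the middle term of the integral survives, and we obtain the equality in \eqref{dmu}. Positivity is Proposition~\ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{reduction} to this family. Since $\mu(g_0)=0$, equations \eqref{lambda} and \eqref{dmu} give
\[
t^{-1}\lambda(t,u)=c_1u+O(u^2+t),\qquad c_1>0.
\]
For a large constant $C_1$ and all small $t$, the numbers $\lambda(t,\pm C_1t)$ therefore have opposite signs. So $\lambda(t,u(t))=0$ for some $u(t)$ with $|u(t)|<C_1t$.

For this value of $u$, let $h$ be the solution of \eqref{modobs}, and put $\hat g_t=t(G+h)$. Lemma~\ref{gauge}, with the constant $t\Lambda$, shows that $Ric(\hat g_t)=\Lambda\hat g_t$. Near infinity, $\hat g_t-g_{u(t)}\in x^3C^{2,\alpha}$. Thus $\hat g_t$ is AHE with boundary metric $\hat g_{\infty,t}=g_\infty+u(t)\sigma$, which proves \eqref{rate}. The last assertion of the theorem follows from \eqref{Gdef}, $\Vert h\Vert_2\leq Ct$ and $u(t)=O(t)$.
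\end{proof}

\begin{thebibliography}{CDLS05}

\bibitem[Bes87]{Bes} A.~L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[Biq08]{Biq08} O.~Biquard, \emph{Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. \textbf{15} (2008), 1091--1099.

\bibitem[Biq13]{Biq13} O.~Biquard, \emph{D\'esingularisation de m\'etriques d'Einstein. I}, Invent. Math. \textbf{192} (2013), 197--252.

\bibitem[Biq17]{Biq18} O.~Biquard, \emph{Non d\'eg\'en\'erescence et singularit\'es des m\'etriques d'Einstein asymptotiquement hyperboliques en dimension 4}, arXiv:1704.05389.

\bibitem[Cal79]{Cal} E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem[CDLS05]{CDLS} P.~T. Chru\'sciel, E.~Delay, J.~M. Lee, and D.~N. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. \textbf{69} (2005), 111--136.

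\bibitem[DK81]{DK} D.~M. DeTurck and J.~L. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem[FG12]{FG} C.~Fefferman and C.~R. Graham, \emph{The ambient metric}, Ann. of Math. Studies, vol.~178, Princeton University Press, 2012.

\bibitem[FLW11]{FLW} P.~Figueras, J.~Lucietti, and T.~Wiseman, \emph{Ricci solitons, Ricci flow, and strongly coupled CFT in the Schwarzschild Unruh or Boulware vacua}, Classical Quantum Gravity \textbf{28} (2011), 215018.

\bibitem[GL91]{GL} C.~R. Graham and J.~M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem[HHM04]{HHM} T.~Hausel, E.~Hunsicker, and R.~Mazzeo, \emph{Hodge cohomology of gravitational instantons}, Duke Math. J. \textbf{122} (2004), 485--548.

\bibitem[Lee06]{Lee} J.~M. Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006), no.~864.

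\bibitem[MV20]{MV} P.~Morteza and J.~A. Viaclovsky, \emph{The Calabi metric and desingularization of Einstein orbifolds}, J. Eur. Math. Soc. \textbf{22} (2020), 1201--1245.

\bibitem[Nom60]{Nom} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. (2) \textbf{72} (1960), 105--120.

\bibitem[Ozu19]{Ozu} T.~Ozuch, \emph{Noncollapsed degeneration of Einstein 4-manifolds II}, arXiv:1909.12960.

\bibitem[SW17]{SW} U.~Semmelmann and G.~Weingart, \emph{The standard Laplace operator}, arXiv:1708.04775.

\bibitem[Yao26]{Yao} Y.~Yao, \emph{Resolution of compact Einstein orbifolds in general dimensions}, arXiv:2603.14929.

\end{thebibliography}
\end{document}
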